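\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{hyp}[Th]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\hh{\mathfrak h}\def\HH{\mathcal H}\def\KK{\mathcal K}\def\WW{\mathcal W}
\def\D{\partial}\def\eps{\varepsilon}\def\e{\mathrm e}\def\dd{\mathrm d}
\def\re{\mathrm{Re}\,}\def\im{\mathrm{Im}\,}\def\Spec{\mathrm{Spec}\,}

\title{Anderson localization of the slow modes of linear kinetic equations in a random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the linear Boltzmann and kinetic Fokker--Planck equations in $\R^d$ with a random absorption rate. We show that the bottom of the spectrum of the non-selfadjoint generator is almost surely real and dense pure point, and that exponentially localized eigenfunctions give an expansion of the solutions for large times. The proof combines hypocoercive estimates, the symmetry under velocity reversal and a multiscale analysis.
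\end{abstract}

\section{Introduction}

Neutrons in a reactor core and photons in a cloud move through media whose composition is often known only statistically. In the simplest diffusion approximation their relaxation is governed by a random Schr\"odinger operator, whose low-lying eigenfunctions are exponentially localized \cite{An,FS,DK,CH}. It is natural to ask whether this Anderson localization holds for the transport equation itself, when the mean free path is comparable to the scale of the disorder and the diffusion approximation is not available. The eigenvalue problem for neutron transport in random media has been studied by perturbation theory and simulation \cite{WL}, but to our knowledge localization has not been proved for any kinetic operator with random coefficients. We prove it here, in every dimension, for the equation
$$\left\{\begin{array}{l}\D_tu+v\cdot\D_xu+Q(x)u+a(x)u=0,\\ u_{|t=0}=u_0.\end{array}\right.$$
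The unknown $u(t,x,v)$ is the density of particles with respect to $\dd x\,\dd\mu(v)$, where $\mu$ is the equilibrium distribution of velocities. The collision operator $Q(x)$ acts on the variable $v$, and $a(x)$ is the absorption rate.

We put $\hh=L^2(\mu)$ and, for $g\in\hh$,
$$\Pi g=\int g\,\dd\mu,\qquad g^\perp=g-\Pi g,\qquad Ug(v)=g(-v).$$

\begin{hyp}\label{H1}
The probability measure $\mu$ on $\R^d$ is even and gives no mass to any hyperplane through the origin. We are given a separable Hilbert space $\hh_+$, dense in $L^2((1+|v|)\dd\mu)$, such that $\int(1+|v|)|g|^2\dd\mu\le\|g\|_+^2$. It contains the functions $1,v_1,\dots,v_d$, and $U$ is unitary on it.
\end{hyp}

Let $\hh_+\subset\hh\subset\hh_-$, where $\hh_-$ is the antidual of $\hh_+$, and fix $\sigma,C_0>0$. We say that a Hermitian operator $Q:\hh_+\to\hh_-$ is \emph{admissible} if $\|Q\|\le C_0$, $Q1=0$, $QU=UQ$ and
\begin{equation}\label{gap}
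(Qg,g)\ge\sigma\|g^\perp\|^2,\qquad (Qg,g)\ge C_0^{-1}\|g^\perp\|_+^2 .
\end{equation}
The main examples are the following.
\begin{itemize}
\item One-speed neutron transport and radiative transfer: $\mu$ is uniform on the sphere, $\hh_+=\hh$ with an equivalent norm, and for instance $Q=\sigma(1-\Pi)$.
\item The linear Boltzmann operator for hard spheres: $\mu$ is Gaussian and $\hh_+=L^2((1+|v|)\dd\mu)$ (see \cite{LMT} for the spectral gap).
\item The Fokker--Planck operator $Q=-\Delta_v+v\cdot\D_v$: $\mu$ is Gaussian and $\hh_+=H^1(\mu)$ with an equivalent norm.
\end{itemize}

For $j\in\Z^d$, let $\chi_j$ be the indicator function of the cell $j+[-\frac12,\frac12[^d$.

\begin{hyp}\label{H2}
We have $Q(x)=\sum_j\chi_j(x)Q_j$ and $a(x)=\sum_j\chi_j(x)a_j$. The $Q_j$ are independent and identically distributed admissible operators, possibly all equal. The $a_j$ are independent and identically distributed, and independent of the $Q_j$. Their density has support $[0,M]$ and total variation on $\R$ at most $V<\infty$.
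\end{hyp}

Subtracting a constant from $a$ only shifts the spectrum, so multiplying media are covered as well. The generator
$$P=v\cdot\D_x+Q(x)+a(x)$$
is maximal accretive on $\HH=L^2(\dd x\,\dd\mu)$, with the domain given in Section~\ref{S2}. Our main result is the following.

\begin{Th}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $E\in\,]0,\sigma/2[$ satisfy one of the two conditions
\begin{enumerate}[(A)]
\item $E\le E_0$, where $E_0>0$ is a constant depending on the model;
\item $\PP(a_0<\sigma/2)\le p_0$, where $p_0\in\,]0,1[$ is a constant depending only on $E$, $d$, $\mu$, $\hh_+$, $\sigma$, $C_0$, $M$ and $V$.
\end{enumerate}
Put $\kappa=1-2E/\sigma$. Then there is $m>0$ such that, almost surely,
\begin{enumerate}[i)]
\item $\Spec P\cap\{\re z\le E\}=[0,E]$;
\item there are eigenfunctions $P\phi_n=\lambda_n\phi_n$, with $(U\phi_n,\phi_{n'})=\delta_{nn'}$, such that the $\lambda_n$ are dense in $[0,E]$, each value is taken finitely many times,
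$$\|\chi_j\phi_n\|\le C_n\e^{-m|j|}\qquad(j\in\Z^d),$$
and $\sum|c_n|^2\le\|\sum c_n\phi_n\|^2\le\kappa^{-1}\sum|c_n|^2$ for all $(c_n)\in\ell^2$;
\item for all $u_0\in\HH$ and $t\ge0$,
$$\Big\|\e^{-tP}u_0-\sum_n\e^{-t\lambda_n}(Uu_0,\phi_n)\phi_n\Big\|\le\frac4{\kappa^2}\,\e^{-Et}\|u_0\|;$$
\item there is a random constant $C$ such that, for all $i,j\in\Z^d$,
$$\sum_n\|\chi_i\phi_n\|\,\|\chi_j\phi_n\|\le C(1+|i|)^{d+1}\e^{-|i-j|^{1/20}}.$$
\end{enumerate}
\end{Th}

Case (A) holds for any strength of the disorder. Case (B) allows any $E$ below half of the collision gap, provided that weakly absorbing cells are rare. Point iii) expresses the completeness of the $\phi_n$; it also shows that below $E$ there are no other eigenvalues and no Jordan blocks. Point iv) is the bound on eigenfunction correlators that gives dynamical localization in the selfadjoint theory. A version in large periodic boxes, which applies to the fundamental mode, is Corollary \ref{box}. We make no claim about $\re z\ge\sigma/2$, about singular laws for $a_0$, or about media without absorption.

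The closest earlier results concern the principal eigenfunction. In a periodic medium it is spread over the whole domain (Allaire and Bal \cite{AB}). Allaire, Bal and Siess \cite{ABS} proved that it concentrates when the periodic coefficients are slowly modulated, and Armstrong and Souganidis \cite{AS} obtained concentration for multigroup diffusion systems in random environments. In both cases the concentration is produced by a macroscopic variation of the medium. Here the medium is stationary, and the result covers all the modes in a spectral interval.

Two difficulties separate $P$ from a Schr\"odinger operator. First, $P$ is not selfadjoint, and the usual proofs of localization need the spectral theorem, both to produce generalized eigenfunctions and to conclude that the localized ones are complete. Second, its symmetric part has an infinite-dimensional kernel when $a=0$, so that low-lying spectrum is not excluded by a numerical range argument.

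For the first difficulty we use that $P$ is symmetric for the indefinite form $(U\cdot,\cdot)$. H\'erau, Hitrik and Sj\"ostrand \cite{HHS} and Robbe \cite{Ro} showed that this form is positive on the span of finitely many metastable states, and deduced that the corresponding eigenvalues are real. (For the uniform slab, real eigenvalues go back to Lehner and Wing \cite{LW}.) We need this positivity on an infinite-dimensional space, uniformly in the volume. The resulting decomposition is a quantitative case of the local spectral function of Langer, Markus and Matsaev \cite{LMM}, and we prove it directly. For the second difficulty we use hypocoercivity in the form of \cite{He,DMS}, and coercivity up to a finite number of modes as in \cite{Ro}. The probabilistic part adapts the multiscale analysis of Fr\"ohlich and Spencer \cite{FS} and von Dreifus and Klein \cite{DK}.

The paper is organized as follows. Section \ref{S2} contains the hypocoercive estimates. In Section \ref{S3} we construct the slow spectral subspace, on which $P$ becomes selfadjoint. Section \ref{S4} is the multiscale analysis, and in Section \ref{S5} we prove the theorem.

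\bigskip
\textbf{Notation:} For positions, $|\cdot|$ is the supremum norm; for velocities, frequencies and gradients it is the Euclidean norm. The \emph{box} $\Lambda_L(j)$ is the union of the cells with centers $|i-j|\le L$, and $|\Lambda|$ is the number of cells of a box $\Lambda$. Unless stated otherwise, the constants $c,C>0$ depend only on $d,\mu,\hh_+,\sigma,C_0,M,V$ and on the spectral bound ($E$ or $E_1$) under consideration.

\section{Hypocoercive estimates}\label{S2}

This section and the next one are deterministic. The $Q_j$ are arbitrary admissible operators and $0\le a_j\le M+\sigma$. The variable $x$ belongs to $\Omega$, which is either $\R^d$ or a box $\Lambda$ with opposite faces identified. In the second case we also write $P_\Lambda$ for $P$.

Put $\HH=L^2(\Omega;\hh)$ and $\HH_\pm=L^2(\Omega;\hh_\pm)$, so that $\|u\|_-\le\|u\|\le\|u\|_+$. Multiplication by $v\cdot\xi$ maps $\hh_+$ to $\hh_-$ with norm at most $|\xi|$. Hence $X=v\cdot\D_x$ maps $\HH_+$ to $\hh_-$-valued distributions, and we set
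$$\WW=\{u\in\HH_+\,;\ Xu\in\HH_-\}.$$
Convolution in $x$ shows that $H^1(\Omega;\hh_+)$ is dense in $\WW$. It follows that $(Xu,w)=-(u,Xw)$ on $\WW$. It also follows that a bounded Lipschitz function $\varphi(x)$ preserves $\WW$, with
\begin{equation}\label{comm}
P(\varphi u)=\varphi Pu+(v\cdot\D\varphi)u,\qquad\|(v\cdot\D\varphi)u\|_-\le\big\||\D\varphi|\,u\big\|_+ .
\end{equation}
For $u\in\WW$ we have $\re(Pu,u)=(Qu,u)+(au,u)$, so by (\ref{gap})
\begin{equation}\label{energy}
\|u\|_+^2\le C\big(\re(Pu,u)+\|\Pi u\|^2\big).
\end{equation}
Thus $\|u\|_+\le C\|(P+1)u\|_-$, and $P+1:\WW\to\HH_-$ is injective with closed range. If $w\in\HH_+$ annihilates the range, then $Xw=(Q+a+1)w$. This gives $w\in\WW$ and $((Q+a+1)w,w)=0$, that is $w=0$. So $P+1$ is an isomorphism, and $P$ with domain $D(P)=\{u\in\WW\,;\,Pu\in\HH\}$ is maximal accretive on $\HH$.

Our first estimate says that $P-\lambda$ is bounded below up to macroscopic modes of bounded frequency.

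\begin{lemma}\label{low}
There are constants $\xi_0,C_1$ such that, with $K=\mathbf 1_{\{|D_x|\le\xi_0\}}\Pi$,
$$\|u\|_+\le C_1\big(\|(P-\lambda)u\|_-+\|Ku\|\big)\qquad\text{for }u\in\WW,\ \lambda\in[0,\sigma/2].$$
\end{lemma}

\begin{proof}
Let $f=(P-\lambda)u$. Since $\sigma\|u^\perp\|^2\le\re(Pu,u)$, we have
$$\re(Pu,u)=\re(f,u)+\lambda\|u\|^2\le\re(f,u)+\tfrac12\re(Pu,u)+\tfrac\sigma2\|\Pi u\|^2 .$$
Together with (\ref{energy}) this gives
\begin{equation}\label{macro}
\|u\|_+\le C(\|f\|_-+\|\Pi u\|).
\end{equation}
We now use a qualitative averaging lemma (compare \cite{GLPS}): for every $\eps>0$ there is $\xi_0$ such that
\begin{equation}\label{aver}
|\Pi g|\le\eps\big(\|g\|_++\|(v\cdot\xi)g\|_-\big)\qquad\text{for }g\in\hh_+,\ |\xi|>\xi_0 .
\end{equation}
Indeed, otherwise there are $|\xi_n|\to\infty$ and $g_n$ with $\Pi g_n=1$ and $\|g_n\|_++\|(v\cdot\xi_n)g_n\|_-\le1/\eps$. Along a subsequence, $\xi_n/|\xi_n|\to e$ and $g_n\rightharpoonup g$ in $\hh_+$. Then $\Pi g=1$ and $(v\cdot e)g=0$ in $\hh_-$. By the density of $\hh_+$ in $L^2((1+|v|)\dd\mu)$, we get $(v\cdot e)g=0$ almost everywhere. As $\mu(\{v\cdot e=0\})=0$, this forces $g=0$, a contradiction.

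By (\ref{aver}) and Plancherel's formula,
$$\|(\Pi-K)u\|\le\eps(\|u\|_++\|Xu\|_-)\le C\eps(\|u\|_++\|f\|_-).$$
We insert this in (\ref{macro}) and choose $\eps$ small.
\end{proof}

The second estimate shows that absorption which is positive on average at scale $r$ creates a gap of order $r^{-2}$.

\begin{lemma}\label{hypo}
Let $\Omega=\R^d$, $b>0$, and let $r\ge1$ be an integer. Let $\Lambda$ be a box such that
\begin{equation}\label{mean}
r^{-d}\sum_{y\in\{1,\dots,r\}^d}a_{i+y}\ge b\qquad\text{for all }i\in\Lambda\cap\Z^d .
\end{equation}
Then $\|u\|_+\le C_b\,r^2\|Pu\|_-$ for every $u\in\WW$ supported in $\Lambda$, where $C_b$ does not depend on $r$ or $\Lambda$.
\end{lemma}

\begin{proof}
Put $\rho=\Pi u$ and $\mathcal D=\re(Pu,u)+\|Pu\|_-^2$. The quantities $\|u^\perp\|_+^2$, $(a\rho,\rho)$ and $\|au\|^2$ are bounded by $C\mathcal D$. So is $\|Xu\|_-^2$, because $Xu=Pu-Qu^\perp-au$.

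We take the Fourier transform in $x$ and pair $\widehat{Xu}=i(v\cdot\xi)(\hat\rho+\hat u^\perp)$ with $v\cdot\xi/|\xi|\in\hh_+$. Since $\int(v\cdot e)^2\dd\mu\ge c$ for unit vectors $e$, we obtain
$$|\xi||\hat\rho(\xi)|\le C\big(|\xi|\,\|\hat u^\perp(\xi)\|_++\|\widehat{Xu}(\xi)\|_-\big).$$
Hence $\int\min(1,|\xi|^2)|\hat\rho|^2\dd\xi\le C\mathcal D$, and $\|\rho(\cdot+y)-\rho\|^2\le Cr^2\mathcal D$ for $|y|\le r$. For such $y$,
$$\int a(x+y)|\rho(x)|^2\dd x\le2(a\rho,\rho)+C\|\rho(\cdot+y)-\rho\|^2\le Cr^2\mathcal D.$$
Averaging over $y\in\{1,\dots,r\}^d$ gives $b\|\rho\|^2\le Cr^2\mathcal D$. By (\ref{energy}),
$$\|u\|_+^2\le C(1+b^{-1})r^2\big(\|Pu\|_-\|u\|_++\|Pu\|_-^2\big),$$
and the result follows.
\end{proof}

\section{PT-symmetry and the slow subspace}\label{S3}

We introduce the indefinite Hermitian form $[u,w]=(Uu,w)$. The operator $U$ commutes with $Q+a$ and anticommutes with $X$. Therefore $[Pu,w]=[u,Pw]$ on $D(P)$. Applying this to the bounded operator $(P+1)^{-1}$, we get $P^*=UPU$. Moreover $\|u\|^2-[u,u]$ is twice the squared norm of the odd part of $u$, which is at most $2\|u^\perp\|^2$. Hence
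\begin{equation}\label{key}
2\,\re(Pu,u)\ge\sigma\big(\|u\|^2-[u,u]\big).
\end{equation}
For a solution of $u'=-Pu$ and $t_0\le t$, this integrates to
\begin{equation}\label{gron}
\|u(t)\|^2\le\e^{-\sigma(t-t_0)}\|u(t_0)\|^2+\sigma\int_{t_0}^t\e^{-\sigma(t-s)}[u(s),u(s)]\,\dd s .
\end{equation}
Let $0<E<\sigma/2$, $\kappa=1-2E/\sigma$ and $R(z)=(P-z)^{-1}$.

\begin{lemma}\label{real}
If $\re z\le E$ and $\im z\ne0$, then $z\notin\Spec P$ and
$$\|R(z)\|\le\frac1\kappa\Big(\frac1{|\im z|}+\frac2\sigma\Big),\qquad[R(z)w,R(z)w]\ge-\frac{\|w\|^2}{\kappa\sigma^2}.$$
\end{lemma}

\begin{proof}
Let $u\in D(P)$ and $w=(P-z)u$. By (\ref{key}),
$$[u,u]\ge\kappa\|u\|^2-\frac2\sigma\|w\|\|u\|\ge-\frac{\|w\|^2}{\kappa\sigma^2}.$$
On the other hand $\im[w,u]=-\im z\,[u,u]$, so $[u,u]\le\|w\|\|u\|/|\im z|$. This gives the announced bound on $\|u\|/\|w\|$. The same bound holds for $(P-z)^*=U(P-\bar z)U$, so $P-z$ is invertible.
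\end{proof}

\begin{prop}\label{split}
There is a decomposition $\HH=\HH_E\oplus\KK_E$ into closed subspaces, orthogonal for $[\cdot,\cdot]$ and invariant under $\e^{-tP}$, with the following properties.
\begin{enumerate}[i)]
\item We have $\HH_E\subset D(P)$ and $\kappa\|u\|^2\le[u,u]\le\|u\|^2$ on $\HH_E$. The restriction $A$ of $P$ to the Hilbert space $(\HH_E,[\cdot,\cdot])$ is selfadjoint, and $0\le A\le E$.
\item The projection $\Pi_E$ onto $\HH_E$ along $\KK_E$ satisfies $\|\Pi_E\|\le\kappa^{-1}$ and
$$\|\e^{-tP}(1-\Pi_E)\|\le4\kappa^{-2}\e^{-Et}\qquad(t\ge0).$$
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a positive functional calculus.} Let $\mathcal C=C_0^\infty(]-1,E[)$. For $g\in\mathcal C$ put $\tilde g(\lambda+iy)=(g(\lambda)+iyg'(\lambda))\tau(y)$, where $\tau\in C_0^\infty(\R)$ equals $1$ near $0$. Then $\bar\D\tilde g=O(|y|)$. By Lemma \ref{real}, the Helffer--Sj\"ostrand integral
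$$g(P)=\frac1\pi\int_\C\bar\D\tilde g(\zeta)R(\zeta)\,\dd^2\zeta$$
converges, and $\|g(P)\|\le C\|g\|_{C^2}$. We recall its properties (see \cite{Da}). Replace $R(\zeta)$ by $R(\zeta\pm i\eps)$ in the half-plane $\pm\im\zeta>0$, and use Stokes' formula and dominated convergence. This gives
\begin{equation}\label{stone}
g(P)=\lim_{\eps\to0^+}\frac1{2\pi i}\int g(\lambda)\big(R(\lambda+i\eps)-R(\lambda-i\eps)\big)\dd\lambda .
\end{equation}
In particular $g(P)$ does not depend on the extension $\tilde g$ with $\bar\D\tilde g=O(|y|)$, and $[g(P)u,w]=[u,\bar g(P)w]$. The resolvent identity and the Cauchy--Pompeiu formula give, for non-real $z$ with $\re z\le E$,
\begin{equation}\label{Rg}
R(z)g(P)=\tilde g(z)R(z)-\frac1\pi\int\frac{\bar\D\tilde g(\zeta)}{z-\zeta}R(\zeta)\,\dd^2\zeta .
\end{equation}
Integrating (\ref{Rg}) against $\pi^{-1}\bar\D\tilde h(z)$ yields $h(P)g(P)=(hg)(P)$. From $PR(\zeta)=1+\zeta R(\zeta)$ we get $Pg(P)=(\lambda g)(P)$. Finally, if $g\ge0$, then (\ref{stone}) and the second bound of Lemma \ref{real} show that
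\begin{equation}\label{pos}
[g(P)w,w]=\lim_{\eps\to0^+}\frac\eps\pi\int g(\lambda)\,[R(\lambda+i\eps)w,R(\lambda+i\eps)w]\,\dd\lambda\ge0 .
\end{equation}

\emph{Step 2: the space $\HH_E$.} Let $\HH^0$ be the set of $u$ such that $u=g(P)u$ for some real $g\in\mathcal C$. It is a vector space containing the range of every $h(P)$, $h\in\mathcal C$. For such $u$ and $g$, the function $u(s)=(\e^{-s\lambda}g)(P)u$ solves $u'=-Pu$ for all $s\in\R$. For $s\le0$ we have $\|u(s)\|=O((1+s^2)\e^{E|s|})$ and, by (\ref{pos}),
$$[u(s),u(s)]=[(\e^{-2s\lambda}g^2)(P)u,u]\le\e^{2E|s|}[g^2(P)u,u]=\e^{2E|s|}[u,u].$$
We take $t=0$ in (\ref{gron}) and let $t_0\to-\infty$. Since $2E<\sigma$, we obtain $\|u\|^2\le\kappa^{-1}[u,u]$. In the same way (\ref{pos}) gives $[Pu,u]\le E[u,u]$ and $[Pu,Pu]\le(1+E)^2[u,u]$.

Let $\HH_E$ be the closure of $\HH^0$. It is invariant under $\e^{-tP}$. As $P$ is closed and is a bounded map from $\HH^0$ to itself, $\HH_E\subset D(P)$ and $A$ is a bounded selfadjoint operator with $A\le E$. Also $A\ge0$, because $\e^{-tA}$ is bounded for $t\ge0$. This proves i).

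By the Riesz theorem, each $w\in\HH$ determines a unique $\Pi_Ew\in\HH_E$ such that $[\Pi_Ew,u]=[w,u]$ for all $u\in\HH_E$. From $\kappa\|\Pi_Ew\|^2\le[w,\Pi_Ew]$ we get $\|\Pi_E\|\le\kappa^{-1}$. The space $\KK_E=\ker\Pi_E$ is invariant, since $\e^{-tP}$ is symmetric for $[\cdot,\cdot]$.

\emph{Step 3: decay on $\KK_E$.} By symmetry, every $g(P)$ with $g\in\mathcal C$ vanishes on $\KK_E$. Let $0<E'<E$ and choose $g=1$ near $[0,E']$. Then $\tilde g=1$ in a complex neighborhood of $[0,E']$, and (\ref{Rg}) shows that $R(z)_{|\KK_E}$ stays bounded for non-real $z$ near $[0,E']$. By Lemma \ref{real} and accretivity, it is therefore bounded for all non-real $z$ with $\re z\le E'$. A resolvent is unbounded near the spectrum, so the bound extends to the real points of this half-plane. The Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN} states that a semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded on the right half-plane. It gives
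$$\Gamma:=\sup_{t\ge0}\e^{E't}\|\e^{-tP}{}_{|\KK_E}\|<\infty .$$
To bound $\Gamma$, let $u\in\KK_E$ be a unit vector. Then $[\e^{-sP}u,\e^{-sP}u]=[\e^{-2sP}u,u]\le\Gamma\e^{-2E's}$. By (\ref{gron}), which extends by density to all initial data, $\|\e^{-tP}u\|^2\le(1+\Gamma/\kappa)\e^{-2E't}$. Thus $\Gamma^2\le1+\Gamma/\kappa$, and $\Gamma\le2/\kappa$. We let $E'\to E$ and use $\|1-\Pi_E\|\le2/\kappa$.
\end{proof}

We now combine this with Lemma \ref{low}, first on a torus. Fix $E_1\in\,]0,\sigma/2[$ and put $\delta=(\sigma/2-E_1)/8$. Let $N_\Lambda(t)=\sum_{\lambda\le t}\dim\ker(P_\Lambda-\lambda)$, the sum being over real $\lambda$.

\begin{lemma}\label{torus}
\begin{enumerate}[i)]
\item We have $N_\Lambda(E_1+3\delta)\le C|\Lambda|$.
\item Let $\lambda\in[0,E_1]$ and $0<\eps\le\delta$. If $P_\Lambda$ has no eigenvalue in $[\lambda-\eps,\lambda+\eps]$, then $\|u\|_+\le C\eps^{-1}\|(P_\Lambda-\lambda)u\|_-$ for all $u\in\WW$.
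\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{split} with $E=E_1+4\delta$. Let $I=[\lambda-\eta,\lambda+\eta]$ with $\lambda\in[0,E]$. On the range of $\mathbf 1_I(A)$ we have $\|(P-\lambda)u\|\le\kappa^{-1/2}\eta\|u\|$. If $\eta=\kappa^{1/2}/(2C_1)$, Lemma \ref{low} shows that $K$ is injective on this range. The rank of $K$ is at most $C|\Lambda|$, and a bounded number of such intervals cover $[0,E]$. Hence $\dim\HH_E\le C|\Lambda|$. By the decay on $\KK_E$, every eigenfunction with an eigenvalue smaller than $E$ belongs to $\HH_E$. This proves i).

Under the assumption of ii), the spectral theorem on $\HH_E$ and the Laplace transform on $\KK_E$ give $\|R(\lambda)\|\le C/\eps$. Let $f=(P-\lambda)u$ and $u_1=(P+1)^{-1}f$, so that $\|u_1\|\le C\|f\|_-$. Then $(P-\lambda)(u-u_1)=(1+\lambda)u_1\in\HH$, whence $\|u\|\le C\eps^{-1}\|f\|_-$. Lemma \ref{low} turns this into a bound on $\|u\|_+$.
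\end{proof}

In the whole space, finite dimension is replaced by a Hilbert--Schmidt bound. Put $\theta_j(x)=(1+|x-j|)^{-d}$ and $\|\psi\|_{(j)}=\|\chi_j\psi\|_+$.

\begin{lemma}\label{HS}
Let $\Omega=\R^d$. The map $u\mapsto\theta_ju$ from $(\HH_E,[\cdot,\cdot])$ to $\HH_+$ has Hilbert--Schmidt norm at most $C$. In particular, every orthonormal family $(\phi_n)$ of $(\HH_E,[\cdot,\cdot])$ satisfies
\begin{equation}\label{trace}
\sum_n\|\phi_n\|_{(j)}^2\le C\qquad\text{for all }j\in\Z^d.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=(1+\alpha|x-j|)^{-d}\ge\theta_j$, with $\alpha\le1$ so small that $|\D\theta|\le\theta/(2C_1)$. By Lemma \ref{low} and (\ref{comm}), for $u\in D(P)$ and $\lambda\in[0,E]$,
$$\|\theta u\|\le\|\theta u\|_+\le2C_1\big(\|\theta(P-\lambda)u\|+\|K\theta u\|\big).$$
Let $I=[\lambda-\eta,\lambda+\eta]$ with $\eta=1/(4C_1)$, and let $u$ be in the range of $\mathbf 1_I(A)$. We iterate the inequality. Since $\|(A-\lambda)^nu\|\le C\eta^n\|u\|$, the remainder tends to $0$, and
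$$\|\theta u\|_+\le\sum_{n\ge0}(2C_1)^{n+1}\|K\theta(A-\lambda)^nu\| .$$
The operator $K\theta=\mathbf 1_{\{|D_x|\le\xi_0\}}\theta(x)\otimes\Pi$ has Hilbert--Schmidt norm $C\|\theta\|_{L^2}\le C$. By Minkowski's inequality over an orthonormal basis, $\theta\mathbf 1_I(A)$ has Hilbert--Schmidt norm at most $C\sum_n(2C_1)^{n+1}\eta^n\le C$. It remains to cover $[0,E]$ by such intervals.
\end{proof}

A \emph{$\lambda$-solution} in a box $\Lambda$ is a function $\psi\in L^2(\Lambda;\hh_+)$ such that $(P-\lambda)\psi=0$ in the interior of $\Lambda$, in the sense of distributions. For a Lipschitz function $\varphi$ with compact support in this interior, we then have $\varphi\psi\in\WW$ and
\begin{equation}\label{cut}
(P-\lambda)(\varphi\psi)=(v\cdot\D\varphi)\psi .
\end{equation}
A $\lambda$-solution in $\R^d$ is a function that is a $\lambda$-solution in every box. The next lemma follows Berezanskii's construction \cite{Be}.

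\begin{lemma}\label{gen}
Let $\Omega=\R^d$, $w\in\HH_E$, and let $\nu$ be the spectral measure of $A$ associated with $w$. For $\nu$-almost every $\lambda$ there is a non-zero $\lambda$-solution $\psi$ in $\R^d$ such that $\theta_0\psi\in\HH_+$.
\end{lemma}

\begin{proof}
By Lemma \ref{HS}, the map $J:g\mapsto\theta_0\,g(A)w$ is Hilbert--Schmidt from $L^2(\nu)$ to $\HH_+$. Hence $Jg=\int g\Psi\,\dd\nu$ for some $\Psi\in L^2(\nu;\HH_+)$. As $J$ is injective, $\Psi(\lambda)\neq0$ almost everywhere. The space
$$\mathcal G=\{(u,f)\in\WW\times\HH_+\,;\ Pu-(v\cdot\D\log\theta_0)u=f\}$$
is closed in $\HH_+\times\HH_+$. By (\ref{comm}) it contains $\int_B(\Psi(\lambda),\lambda\Psi(\lambda))\,\dd\nu$ for every Borel set $B$. Testing against a countable dense subset of $\mathcal G^\perp$, we see that $(\Psi(\lambda),\lambda\Psi(\lambda))\in\mathcal G$ for almost every $\lambda$. We take $\psi=\Psi(\lambda)/\theta_0$.
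\end{proof}

\section{Multiscale analysis}\label{S4}

From now on the coefficients satisfy Hypothesis \ref{H2}. The set of admissible operators is compact and metrizable in the weak operator topology. The events below are projections of Borel subsets of Polish spaces, so they are measurable for the completed probability. We keep $E_1$ and $\delta$ as in Lemma \ref{torus}.

We say that $\Lambda$ is \emph{$(\eps,\lambda)$-resonant} if $P_\Lambda$ has an eigenvalue in $[\lambda-\eps,\lambda+\eps]$. Since $[\chi_j\cdot,\cdot]$ is indefinite, the eigenvalues need not be monotone in each $a_j$. We therefore shift all the $a_j$ at once, as in Wegner's original argument \cite{We}.

\begin{lemma}\label{wegner}
Let $\Lambda,\Lambda'$ be disjoint boxes and $0<\eps\le\delta$. The probability that both are $(\eps,\lambda)$-resonant for the same $\lambda\in[0,E_1]$ is at most $C|\Lambda|^2|\Lambda'|\eps$.
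\end{lemma}

\begin{proof}
We condition on the coefficients in $\Lambda'$ and on the $Q_j$. The operator $P_{\Lambda'}$ has at most $C|\Lambda'|$ eigenvalues $t\le E_1+\eps$. Fix one of them, and indicate the dependence on $a$ by a superscript. The probability that $P_\Lambda$ has an eigenvalue in $[t-2\eps,t+2\eps]$ is at most
$$\EE\big(N^a_\Lambda(t+2\eps)-N^a_\Lambda(t-3\eps)\big)=\EE\big(N^a_\Lambda(t+2\eps)-N^{a+5\eps}_\Lambda(t+2\eps)\big).$$
Both counting functions are bounded by $C|\Lambda|$, since $a_j+5\eps\le M+\sigma$. The densities of the vectors $(a_j)$ and $(a_j+5\eps)$, $j\in\Lambda\cap\Z^d$, are at $L^1$ distance at most $5\eps V|\Lambda|$. So the expectation is at most $C|\Lambda|^2\eps$.
\end{proof}

The box $\Lambda_L(j)$ is called \emph{$(m,\lambda)$-good} if every $\lambda$-solution $\psi$ in it satisfies
$$\|\psi\|_{(j)}\le\e^{-mL}\max_{|i-j|\le L}\|\psi\|_{(i)},$$
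and \emph{$(m,\lambda)$-bad} otherwise. This depends only on the coefficients in the box. We write $\varphi_{L,j}$ for a Lipschitz function with values in $[0,1]$ and compact support in the interior of $\Lambda_L(j)$, equal to $1$ on $\Lambda_{L-1}(j)$, with $|\D\varphi_{L,j}|\le2$.

Let $\lambda\in[0,E_1]$ and $\eps\le\delta$, and suppose that $\Lambda_r(j)$ is not $(\eps,\lambda)$-resonant. Applying Lemma \ref{torus} ii) and (\ref{cut}) to $\varphi_{r,j}\psi$, we see that every $\lambda$-solution in $\Lambda_r(j)$ satisfies
\begin{equation}\label{maxp}
\max_{|i-j|\le r}\|\psi\|_{(i)}\le Cr^d\eps^{-1}\max_{|i-j|=r}\|\psi\|_{(i)} .
\end{equation}

\begin{prop}\label{msa}
There is a constant $L_*$ with the following property. Let $E\le E_1$, let $L_0\ge L_*$ be an integer, and suppose that
\begin{equation}\label{init}
\PP\big(\Lambda_{L_0}(0)\text{ is }(L_0^{-1/2},\lambda)\text{-bad for some }\lambda\in[0,E]\big)\le\e^{-L_0^{1/8}}.
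\end{equation}
Put $L_{k+1}=L_k^2$ and $m_*=\frac12L_0^{-1/2}$. Let $B_k(i,j)$ be the event that $\Lambda_{L_k}(i)$ and $\Lambda_{L_k}(j)$ are both $(m_*,\lambda)$-bad for the same $\lambda\in[0,E]$. Then
\begin{equation}\label{two}
\PP(B_k(i,j))\le\e^{-L_k^{1/8}}\qquad\text{for all }k\ge0\text{ and }|i-j|>2L_k .
\end{equation}
\end{prop}

\begin{proof}
Define $m_0=L_0^{-1/2}$ and $m_{k+1}=m_k-7m_0L_k^{-1/2}-3L_k^{-3/4}$. If $L_*$ is large, then $m_*\le m_k\le m_0$ for all $k$. It is enough to prove (\ref{two}) with $m_k$ in place of $m_*$, and we do so by induction. The case $k=0$ follows from (\ref{init}). Assume the bound at step $k$, and put
$$\ell=L_k,\qquad L=\ell^2,\qquad S=\lceil\ell^{1/2}\rceil,\qquad\eps=\e^{-2\ell^{1/4}}.$$
Let $\lambda\in[0,E]$. We claim that $\Lambda_L(j)$ is $(m_{k+1},\lambda)$-good if
\begin{enumerate}[(a)]
\item it does not contain $2S$ pairwise disjoint $(m_k,\lambda)$-bad boxes of radius $\ell$, and
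\item none of the boxes $\Lambda_{n\ell}(j)$, $1\le n\le\ell-1$, is $(\eps,\lambda)$-resonant.
\end{enumerate}
We use a radial iteration, in the manner of \cite{CS}. Call a radius $r=n\ell$, $1\le n\le\ell-1$, \emph{clean} if all the boxes $\Lambda_\ell(i)$ with $|i-j|=r$ are $(m_k,\lambda)$-good. If $6S$ radii were not clean, keeping every third one would contradict (a). So at least $\ell-6S$ radii are clean.

Let $\psi$ be a $\lambda$-solution in $\Lambda_L(j)$ and $F(r)=\max_{|i-j|\le r}\|\psi\|_{(i)}$. The function $F$ is non-decreasing. For a clean $r$, (b) and (\ref{maxp}) give
$$F(r)\le CL^d\eps^{-1}\e^{-m_k\ell}F(r+\ell)\le\e^{3\ell^{1/4}-m_k\ell}F(r+\ell).$$
The exponent is negative because $m_k\ell\ge\ell^{1/2}/2$. Therefore $\|\psi\|_{(j)}\le\e^{-m'L}F(L)$, with
$$m'=(1-6S/\ell)(m_k-3\ell^{-3/4})\ge(1-7\ell^{-1/2})(m_k-3\ell^{-3/4})\ge m_{k+1}.$$
This proves the claim.

Now suppose that two disjoint boxes of radius $L$ are $(m_{k+1},\lambda)$-bad for the same $\lambda$. Then either (a) fails for one of them, or (b) fails for both. In the first case we sum over the positions of the $2S$ small boxes and group them into $S$ pairs. By independence and the induction hypothesis, this case has probability at most
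$$2\big((3L)^{2d}\e^{-\ell^{1/8}}\big)^S\le2\e^{-\ell^{1/2}}.$$
By Lemma \ref{wegner}, the second case has probability at most $C\ell^2L^{3d}\e^{-2\ell^{1/4}}$. For large $L_*$ the sum is less than $\e^{-\ell^{1/4}}=\e^{-L^{1/8}}$.
\end{proof}

\begin{prop}\label{start}
The constants $E_0$ and $p_0$ of Theorem \ref{main} can be chosen so that, under (A) or (B), we have $E\le M$ and (\ref{init}) holds for some $L_0\ge L_*$.
\end{prop}

\begin{proof}
We begin with a Combes--Thomas argument \cite{CT}. Suppose that
\begin{equation}\label{apriori}
\|u\|_+\le L^{2/5}\|(P-\lambda)u\|_-\qquad\text{for all }u\in\WW\text{ supported in }\Lambda_L(0).
\end{equation}
Let $\psi$ be a $\lambda$-solution in $\Lambda_L(0)$, $\gamma=\frac12L^{-2/5}$ and $u=\varphi_{L,0}\,\e^{-\gamma|x|}\psi$. By (\ref{cut}),
$$\|(P-\lambda)u\|_-\le\gamma\|u\|_++2\e^{-\gamma(L-1/2)}\sum_{|i|=L}\|\psi\|_{(i)}.$$
The first term is absorbed by (\ref{apriori}), and we get
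$$\|\psi\|_{(0)}\le4L^{2/5}(3L)^d\e^{-\gamma(L-1)}\max_{|i|\le L}\|\psi\|_{(i)}.$$
As $\gamma L=\frac12L^{3/5}$, the box is $(L^{-1/2},\lambda)$-good when $L$ is large.

In case (A) we take $E_1=\min(\sigma/4,M)$, $b=\frac12\EE a_0$ and $r=\lfloor L^{1/6}\rfloor$. By Hoeffding's inequality, (\ref{mean}) fails for $\Lambda_L(0)$ with probability at most $(3L)^d\exp(-2r^db^2/M^2)$. We fix $L=L_0\ge L_*$ so large that this is at most $\e^{-L^{1/8}}$ and that $2C_br^2\le L^{2/5}$. When (\ref{mean}) holds, Lemma \ref{hypo} gives (\ref{apriori}) for all $0\le\lambda\le E_0:=\min(E_1,(2C_br^2)^{-1})$.

In case (B) we take $E_1=E$. If $a\ge\sigma/2$ on $\Lambda_L(0)$, then for $\lambda\le E$ and $u$ supported in this box,
$$\re((P-\lambda)u,u)\ge(Qu,u)+(\sigma/2-E)\|u\|^2\ge c\|u\|_+^2 .$$
This implies (\ref{apriori}) for large $L$. We fix such an $L=L_0\ge L_*$ and put $p_0=(3L_0)^{-d}\e^{-L_0^{1/8}}$. Since $p_0<1$, condition (B) forces $M\ge\sigma/2>E$.
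\end{proof}

\section{Localization and large time behaviour}\label{S5}

We assume (A) or (B), so that (\ref{two}) holds, and we put $m=m_*/5$. Good and bad now refer to the rate $m_*$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The spectrum.} By accretivity and Lemma \ref{real}, $\Spec P\cap\{\re z\le E\}\subset[0,E]$. Almost surely, for every rational $\lambda\in[0,M]$ and every $n\ge1$, there is a box $\Lambda_n(j)$ on which $|a-\lambda|\le1/n$. Let $u(x,v)=\varphi((x-j)/n)$, where $\varphi\neq0$ is a fixed smooth function supported in $[-1,1]^d$. Then $Qu=0$ and
\begin{equation}\label{weyl}
\|(P-\lambda)u\|\le Cn^{-1}\|u\| .
\end{equation}
Thus $[0,M]\subset\Spec P$, which proves i). The restriction of $P$ to $\KK_E$ has no spectrum in $\{\re z<E\}$, so $\Spec A=[0,E]$.

\emph{Decay of the solutions.} By (\ref{two}) and the Borel--Cantelli lemma, the following holds almost surely. For every $j$ and all large $k$, none of the events $B_k(i,j)$ with $2L_k<|i-j|\le6L_{k+1}$ occurs. We fix such a realization.

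Let $\lambda\in[0,E]$ and let $\psi\neq0$ be a $\lambda$-solution in $\R^d$ with $\theta_0\psi\in\HH_+$. Then $\|\psi\|_{(i)}=O((1+|i|)^d)$. Choose $j$ with $\|\psi\|_{(j)}>0$. The box $\Lambda_{L_k}(j)$ is bad for all large $k$, since otherwise $\|\psi\|_{(j)}=O(L_k^d\e^{-m_*L_k})$ along a subsequence. Consequently, for large $k$,
\begin{equation}\label{annulus}
\Lambda_{L_k}(i)\text{ is }(m_*,\lambda)\text{-good whenever }2L_k<|i-j|\le6L_{k+1}.
\end{equation}
Let $r=|i-j|$ be large, and choose $k$ with $4L_k<r\le4L_{k+1}$. Starting from $i$, we can apply the inequality that defines good boxes $\lfloor r/2L_k\rfloor\ge r/4L_k$ times, because the centers stay within distance $r/2$ of $i$. We obtain
\begin{equation}\label{decay}
\|\psi\|_{(i)}=O(r^d\e^{-m_*r/4})=O(\e^{-m|i|}).
\end{equation}
In particular $\psi\in\HH_+$ and $X\psi=(\lambda-Q-a)\psi\in\HH_-$. So $\psi$ is an eigenfunction of $P$. If $\lambda<E$, it belongs to $\HH_E$.

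\emph{Completeness.} The selfadjoint operator $A$ acts on a separable space, so it has at most countably many eigenvalues. By Lemma \ref{gen} and what we have just proved, every spectral measure of $A$ is carried by these eigenvalues and the point $E$. Hence $(\HH_E,[\cdot,\cdot])$ has an orthonormal basis of eigenfunctions $\phi_n$. Their eigenvalues are dense in $\Spec A=[0,E]$, and each $\phi_n$ satisfies (\ref{decay}). The two-sided bound in ii) is Proposition \ref{split} i). Since $\Pi_Eu_0=\sum_n[u_0,\phi_n]\phi_n$, point iii) is Proposition \ref{split} ii).

\emph{Multiplicity.} Let $\lambda$ be an eigenvalue of $A$, and let $j$ be such that (\ref{annulus}) holds for large $k$. For $4L_k<|i-j|\le4L_{k+1}$, it follows from (\ref{trace}) that
$$\sum_{n:\,\lambda_n=\lambda}\|\phi_n\|_{(i)}^2\le\e^{-2m_*L_k}\sum_{|i'-i|\le L_k}\sum_n\|\phi_n\|_{(i')}^2\le CL_k^d\e^{-2m_*L_k}.$$
We sum over $i$, using (\ref{trace}) for the finitely many remaining cells, and find $\sum_{\lambda_n=\lambda}\|\phi_n\|^2<\infty$. As $\|\phi_n\|\ge1$, the multiplicity is finite. This completes ii).

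\emph{Correlators.} We argue as in \cite{GB}. By (\ref{trace}), the sum $\sum_n\|\phi_n\|_{(i)}\|\phi_n\|_{(j)}$ is always at most $C$. Let $2L_k<|i-j|\le2L_{k+1}$. Outside $B_k(i,j)$, one of the two boxes is good for each $\lambda_n$, so that
$$\|\phi_n\|_{(i)}\|\phi_n\|_{(j)}\le\e^{-m_*L_k}\|\mathbf 1_{\Lambda_{L_k}(i)}\phi_n\|_+\|\mathbf 1_{\Lambda_{L_k}(j)}\phi_n\|_+ .$$
By the Cauchy--Schwarz inequality and (\ref{trace}), the sum over $n$ is thus bounded by
$$Y_{ij}=C\big(\mathbf 1_{B_k(i,j)}+L_k^d\e^{-m_*L_k}\big).$$
Since $L_k\ge(|i-j|/2)^{1/2}$, (\ref{two}) gives $\EE Y_{ij}=O(\e^{-c|i-j|^{1/16}})$. Therefore
$$\sum_{|i-j|>2L_0}(1+|i|)^{-d-1}\e^{|i-j|^{1/20}}Y_{ij}$$
has finite expectation and is almost surely finite. This proves iv).
\end{proof}

We end with the corresponding statement for a large sample with periodic boundary conditions.

\begin{cor}\label{box}
Assume (A) or (B), and let $\Lambda=\Lambda_N(0)$. With probability tending to $1$ as $N\to\infty$, the following holds. The eigenvalue of $P_\Lambda$ with smallest real part lies in $[0,E]$. For every eigenfunction $\phi$ with $\|\phi\|=1$ and eigenvalue in $[0,E]$, there is a cell $j$ such that
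$$\|\chi_i\phi\|\le\e^{-m\,\mathrm{dist}(i,j)}\qquad\text{whenever }\mathrm{dist}(i,j)\ge(\log N)^{19},$$
where $\mathrm{dist}$ is the distance on the torus.
\end{cor}

\begin{proof}
For fixed $n$, with probability tending to $1$, $\Lambda$ contains a box of radius $n$ on which $a\le1/n$. If $n$ is large, (\ref{weyl}) and Lemma \ref{torus} ii), with $\lambda=0$ and $\eps=\min(\delta,E)$, show that $P_\Lambda$ has an eigenvalue in $[0,E]$. The first assertion then follows from Lemma \ref{real}.

For large $N$, choose $k$ with $(\log N)^9\le L_k\le(\log N)^{18}$. By (\ref{two}), outside an event of probability $(3N)^{2d}\e^{-(\log N)^{9/8}}$, no two disjoint boxes of radius $L_k$ in the torus are bad for the same $\lambda\in[0,E]$. Let $j$ maximize $\|\phi\|_{(j)}$. By Lemma \ref{low} this maximum is at most $C$. The box centered at $j$ is bad, so all the boxes disjoint from it are good. The iteration that led to (\ref{decay}) now gives $\|\phi\|_{(i)}\le C\e^{-m_*\mathrm{dist}(i,j)/4}$ for $\mathrm{dist}(i,j)>4L_k$, and the result follows.
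\end{proof}

\end{document}
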